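\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Wave Packets and the Reconstruction of a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salo's theorem that a magnetic field and an electric potential in $\R^n$, $n\ge3$, can be reconstructed from the Dirichlet to Neumann map. A windowed Fourier transform reduces the basic estimate to a family of first order equations, each of which has a bounded integrating factor. No pseudodifferential calculus is needed. The proof applies to Lipschitz domains of any topology, and it recovers the electric potential with no extra smoothness of the magnetic potential.
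\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^n$, $n\ge3$, and put $D=-i\nabla$. A magnetic potential $W\in L^\infty(\Omega;\C^n)$ and an electric potential $q\in L^\infty(\Omega;\C)$ define the operator
\[
H_{W,q}=(D+W)^2+q .
\]
Suppose that $0$ is not one of its Dirichlet eigenvalues. Each $f\in H^{1/2}(\partial\Omega)$ is then the trace of exactly one solution $u_f\in H^1(\Omega)$ of $H_{W,q}u_f=0$, and the Dirichlet to Neumann map is given by
\begin{equation}\label{dn}
\br{\Lambda_{W,q}f,h}=\int_\Omega\big(\nabla u_f\cdot\nabla h+W\cdot(hDu_f-u_fDh)+(W^2+q)u_fh\big)\,dx,\qquad h\in H^1(\Omega).
\end{equation}
The right side depends on $h$ only through its trace. Adding to $W$ the gradient of a function that vanishes on $\partial\Omega$ leaves $\Lambda_{W,q}$ unchanged, so the quantities to be recovered are $\curl W$ and $q$.

For $W=0$, uniqueness is due to Sylvester and Uhlmann \cite{SU}, and reconstruction to Nachman \cite{Na88} and Novikov \cite{No}. Sun \cite{Sun} proved uniqueness for small magnetic fields. Nakamura, Sun and Uhlmann \cite{NSU} treated large smooth ones by the pseudodifferential conjugation method of \cite{NU}. Carleman estimates later replaced that method in uniqueness proofs \cite{DKSU}, and Krupchyk and Uhlmann \cite{KU} reached bounded potentials in this way. These uniqueness proofs are not constructive.

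The reconstruction theorem for large $W$ is due to Salo \cite{Sa}. Its main difficulty is to find complex geometrical optics (CGO) solutions that are globally defined and unique, since this is what identifies their boundary values. Salo obtains them from a global pseudodifferential conjugation. The later works \cite{PSU} on inverse scattering and \cite{Cam} on cylinders also use conjugation, and we know of no proof of his theorem without it. We give an elementary one here.

We first fix notation. The dot product is bilinear, $\zeta^2=\zeta\cdot\zeta$, and $\Delta=D\cdot D$ is the positive Laplacian. For $\zeta\in\C^n$ with $\zeta^2=0$ we put $D_\zeta=D+\zeta$ and $\Delta_\zeta=D_\zeta\cdot D_\zeta$. We write $\norm{\cdot}$ for the $L^2$ norm, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\norm{f}_{H^s_\delta}=\norm{\br{x}^\delta f}_{H^s}$, where $\br x=(1+\abs x^2)^{1/2}$ and $L^2_\delta=H^0_\delta$. A subscript $c$ on a function space indicates compact support. The ball $B_R$ has centre $0$ and radius $R$, and $M\ge1$ is chosen so that $B_M$ contains $\overline\Omega$ and the supports of $W$ and $q$. We fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$, and set $\chi_R(x)=\chi(x/R)$. Constants $C$ never depend on the parameters $\zeta$, $\theta$, $R$, $\varepsilon$ used below.

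The first result is \cite[Theorem 1.1]{Sa}.

\begin{thm}\label{estimates}
Let $W\in C_c(\R^n;\C^n)$, $q\in L^\infty_c(\R^n;\C)$ and $-1<\delta<0$. For all sufficiently large $\zeta\in\C^n$ with $\zeta^2=0$, and all $f\in L^2_{\delta+1}$, there is exactly one $u\in H^1_\delta$ with
\[
(\Delta_\zeta+2W\cdot D_\zeta+q)u=f .
\]
It lies in $H^2_\delta$, and $\norm u_{H^s_\delta}\le C\abs\zeta^{s-1}\norm f_{L^2_{\delta+1}}$ for $0\le s\le2$.
\end{thm}

The second contains the main theorem of that paper, \cite[Theorem 1.2]{Sa}.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain. Let $W\in C(\R^n;\C^n)$ and $q\in L^\infty(\R^n;\C)$ be supported in $\overline\Omega$, with $D\cdot W\in L^\infty(\R^n)$, and assume that $0$ is not a Dirichlet eigenvalue of $H_{W,q}$ in $\Omega$. Then $\curl W$ and $q$ are determined, uniquely and constructively, by $\Lambda_{W,q}$.
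\end{thm}

In \cite{Sa} the domain is simply connected and $C^{1,1}$, and the recovery of $q$ further requires $W\in C^{1+\varepsilon}$ and $\partial\Omega\in C^{2+\varepsilon}$. The word ``constructively'' has the same meaning here as there: one solves known Fredholm equations of the second kind, takes limits, and inverts the Fourier transform. The procedure is as follows.
\begin{enumerate}
\item Solve the boundary integral equation \eqref{bie}. This gives a CGO solution on $\partial\Omega$ and outside $\Omega$.
\item Compute the Fourier transform of $\curl W$ from the limit \eqref{field}.
\item Compute from $\curl W$ the gauge equivalent potential \eqref{gauge}, and its CGO solutions.
\item Compute the Fourier transform of $q$ from the limit \eqref{electric}.
\end{enumerate}

The main simplification is in Theorem \ref{estimates}. We take the Fourier transform in windows of a small width $\varepsilon$ with $\varepsilon^{-2}\ll\abs\zeta$. Up to negligible errors, at frequency $\eta$ the operator becomes
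\begin{equation}\label{model}
L_\theta=\theta^2+2\theta\cdot(D+W),\qquad\theta=\zeta+\eta .
\end{equation}
For each $\eta$, either the constant $\theta^2$ dominates, or a bounded integrating factor removes $W$. The resulting estimates are summed by Plancherel's theorem. The integrating factor is essentially the symbol that is quantized in \cite{NU,Sa}, but we need only a bound on its size, and none on its derivatives. A second simplification is in Step 3, where an explicit gauge on $\R^n$ replaces the Hodge decomposition and boundary regularity theory used in \cite{Sa}.

The tools themselves are not new. The wave packet transform goes back to C\'ordoba and Fefferman \cite{CF}. Tataru \cite{Ta} used it for rough coefficients, and it is a standard way to reduce Schr\"odinger evolutions to first order equations; see \cite{AM} for a magnetic example. Erdo\u gan, Goldberg and Schlag \cite{EGS} handle large continuous magnetic potentials for the outgoing resolvent by a decomposition into directions, which is close in spirit to our argument. Danilov \cite{Da} proves related estimates for periodic operators. The integrating factor appears in \cite{Sun}, and Sections 4 and 5 follow the scheme of \cite{Na88,No,Sa}. Apart from standard analysis, the only result we quote is the Sylvester--Uhlmann estimate for $W=q=0$.

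Section 2 treats the operators $L_\theta$, and Section 3 proves Theorem \ref{estimates}. Section 4 derives the boundary integral equation. The magnetic field is recovered in Section 5 and the electric potential in Section 6.

\section{Estimates for $\overline\partial$ equations}

In this section $W\in C_c(B_M;\C^n)$, and constants depend only on $n$, $M$ and a bound for $\norm W_{L^\infty}$. Call a nonzero vector $\theta=\alpha+i\beta\in\C^n$ \emph{admissible} if $\abs{\theta^2}\le\abs\theta^2/2$. In that case, for $y\in\R^2$ and $z=y_1+iy_2$,
\begin{equation}\label{nondeg}
\abs{y_1\alpha+y_2\beta}^2=\tfrac12\big(\abs z^2\abs\theta^2+\re(\bar z^2\theta^2)\big)\ge\tfrac14\abs y^2\abs\theta^2 .
\end{equation}
We may therefore define the Cauchy transform
\begin{equation}\label{phi}
\phi_{\theta,W}(x)=-\frac1{2\pi}\int_{\R^2}\frac{\theta\cdot W(x-y_1\alpha-y_2\beta)}{y_1+iy_2}\,dy .
\end{equation}

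\begin{lemma}\label{cauchy}
For admissible $\theta$, the function $\phi=\phi_{\theta,W}$ satisfies
\[
\norm\phi_{L^\infty}\le4M\norm W_{L^\infty},\qquad\norm\phi_{L^2(B_{2R}\setminus B_R)}\le C\quad(R\ge2M).
\]
If $W$ is smooth, then $\phi$ is smooth and $\theta\cdot\nabla\phi=-\theta\cdot W$.
\end{lemma}

\begin{proof}
By \eqref{nondeg}, the integrand in \eqref{phi} is supported in a disc of radius $r=4M/\abs\theta$. The integral of $(2\pi\abs y)^{-1}$ over any such disc is at most $r$, which gives the first bound. If $\abs x\ge2M$, then $\abs\theta\abs y\ge\abs x/2$ on the support of the integrand, so $\abs{\phi(x)}\le C/\abs x$. Moreover $\phi$ vanishes at distance more than $M$ from the plane spanned by $\alpha$ and $\beta$. Its support thus meets $B_{2R}$ in a set of measure at most $CR^2$, and the second bound follows. The equation holds because $(2\pi z)^{-1}$ is a fundamental solution of $\partial_{y_1}+i\partial_{y_2}$.
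\end{proof}

\begin{lemma}\label{firstorder}
Let $\theta\in\C^n$ be any vector with $\abs\theta\ge1$, and let $R\ge1$. The operator \eqref{model} satisfies
\[
\abs\theta\,\norm w_{L^2(B_M)}\le C\big(R^{1/2}\norm{L_\theta w}+\norm w_{H^1}\big),\qquad w\in C_c^\infty(B_R).
\]
\end{lemma}

\begin{proof}
If $\theta$ is not admissible, divide the pointwise inequality
\[
\tfrac12\abs\theta^2\abs w\le\abs{L_\theta w}+2\abs\theta\,\abs{(D+W)w}
\]
by $\abs\theta$ and take norms.

Now let $\theta=\alpha+i\beta$ be admissible. By uniform approximation we may assume that $W$ is smooth. Write $w=e^{i\phi}w_0$ with $\phi=\phi_{\theta,W}$. By Lemma \ref{cauchy}, the functions $e^{\pm i\phi}$ are bounded by $C$, and
\[
L_\theta w=e^{i\phi}(\theta^2+2\theta\cdot D)w_0 .
\]
The imaginary part of the symbol $\theta^2+2\theta\cdot\xi$ is $2\beta\cdot(\xi+\alpha)$. Hence Plancherel's theorem gives $\norm{\beta\cdot Dw_1}\le C\norm{L_\theta w}$ for $w_1=e^{i\alpha\cdot x}w_0$. On each line $\ell$ parallel to $\beta$, the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
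\[
\abs\beta^2\sup_\ell\abs{w_1}^2\le2R\int_\ell\abs{\beta\cdot Dw_1}^2 .
\]
Since $\ell\cap B_M$ has length at most $2M$, integration over these lines yields
\[
\abs\beta^2\norm{w_1}_{L^2(B_M)}^2\le4MR\,\norm{\beta\cdot Dw_1}^2 .
\]
Finally, $\abs w\le C\abs{w_1}$, and $\abs\beta\ge\abs\theta/2$ by \eqref{nondeg}.
\end{proof}

\section{Proof of Theorem \ref{estimates}}

We quote the following result of Sylvester and Uhlmann.

\begin{prop}[\cite{SU}]\label{su}
Let $-1<\delta<0$, $\zeta^2=0$ and $\abs\zeta\ge1$. For $f\in L^2_{\delta+1}$, the equation $\Delta_\zeta u=f$ has exactly one solution $u=\Delta_\zeta^{-1}f$ in $L^2_\delta$, and $\norm u_{L^2_\delta}\le C\abs\zeta^{-1}\norm f_{L^2_{\delta+1}}$. If $f$ has compact support, then $u=g_\zeta*f$, where $\hat g_\zeta(\xi)=(\xi^2+2\zeta\cdot\xi)^{-1}$.
\end{prop}

Bounds for the derivatives follow from interior elliptic regularity. Rescaling the usual estimate gives, for $k=1,2$ and every $x$,
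\[
\abs\zeta^{-k}\norm{\nabla^ku}_{L^2(x+B_{1/\abs\zeta})}\le C\norm u_{L^2(x+B_{2/\abs\zeta})}+C\abs\zeta^{-2}\norm f_{L^2(x+B_{2/\abs\zeta})}.
\]
Square this, multiply by $\br x^{2\delta}$, and integrate in $x$. With interpolation, we obtain
\begin{equation}\label{free}
\norm{\Delta_\zeta^{-1}f}_{H^s_\delta}\le C\abs\zeta^{s-1}\norm f_{L^2_{\delta+1}}\quad(0\le s\le2),\qquad\norm{D_\zeta\Delta_\zeta^{-1}f}_{L^2_\delta}\le C\norm f_{L^2_{\delta+1}}.
\end{equation}

Let $W$ and $q$ be as in Theorem \ref{estimates}, and put
\[
V_\zeta=2W\cdot D_\zeta+q,\qquad P_\zeta=\Delta_\zeta+V_\zeta .
\]
Let $\omega$ be the modulus of continuity of $W$. Then $\kappa=\omega(\abs\zeta^{-1/4})+\abs\zeta^{-1/2}$ tends to $0$ as $\abs\zeta\to\infty$. The next lemma takes the place of pseudodifferential conjugation.

\begin{lemma}\label{key}
If $\abs\zeta\ge2$, $R\ge1$, and $v\in H^2(\R^n)$ is supported in $B_{2R}$, then
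\[
\norm{V_\zeta v}\le CR^{1/2}\big(\norm{P_\zeta v}+\kappa\norm{D_\zeta v}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. Let $\varepsilon=\abs\zeta^{-1/4}$, and rescale a fixed bump function to get $g\in C_c^\infty(B_\varepsilon)$ with $\norm g=1$ and $\norm{\nabla^kg}\le C\varepsilon^{-k}$ for $k=1,2$. Define
\[
Tv(x,\eta)=(2\pi)^{-n/2}\int e^{-iy\cdot\eta}g(x-y)v(y)\,dy,\qquad x,\eta\in\R^n .
\]
Norms of functions of $(x,\eta)$ are taken in $L^2(\R^{2n})$. Plancherel's theorem in $y$ shows that, for any $h\in L^2$ and $k=1,2$,
\begin{equation}\label{plancherel}
\norm{Th}=\norm h,\qquad\norm{\nabla_x^kTh}\le C\varepsilon^{-k}\norm h,\qquad\norm{T(W_jh)-W_j(x)Th}\le\omega(\varepsilon)\norm h .
\end{equation}
For the last inequality, note that the square of its left side equals
\[
\iint\abs{g(x-y)}^2\abs{W_j(y)-W_j(x)}^2\abs{h(y)}^2\,dy\,dx .
\]
Put $\theta=\zeta+\eta$. Integration by parts gives $TD_\zeta=(\theta+D_x)T$. Consequently
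\begin{align*}
T\Delta_\zeta v&=(\theta^2+2\theta\cdot D_x)Tv+r_1,&\norm{r_1}&\le C\varepsilon^{-2}\norm v,\\
TV_\zeta v&=2(\theta\cdot W)Tv+r_2,&\norm{r_2}&\le C\omega(\varepsilon)\norm{D_\zeta v}+C\varepsilon^{-1}\norm v .
\end{align*}
For real $\xi$ we have $\abs{\xi+\zeta}\ge\abs{\im\zeta}=\abs\zeta/\sqrt2$. Thus $\abs\theta\ge1$ and $\abs\zeta\norm v\le\sqrt2\norm{D_\zeta v}$. By the choice of $\varepsilon$,
\begin{equation}\label{errors}
\norm{r_1}+\norm{r_2}+\norm{Tv}+\norm{\nabla_xTv}\le C\kappa\norm{D_\zeta v}.
\end{equation}
For each $\eta$ the function $Tv(\cdot,\eta)$ lies in $C_c^\infty(B_{3R})$. Apply Lemma \ref{firstorder} to it, square, and integrate in $\eta$. This gives
\[
\norm{(\theta\cdot W)Tv}\le C\big(R^{1/2}\norm{L_\theta Tv}+\norm{Tv}+\norm{\nabla_xTv}\big).
\]
Since $L_\theta Tv=TP_\zeta v-r_1-r_2$ and $T$ is an isometry, the lemma follows from \eqref{errors}.
\end{proof}

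\begin{proof}[Proof of Theorem \ref{estimates}]
Extend functions in $L^2(B_M)$ by zero, and consider the operator $K=V_\zeta\Delta_\zeta^{-1}$ on $L^2(B_M)$. It is compact, by \eqref{free} and Rellich's theorem. We claim that for large $\abs\zeta$,
\begin{equation}\label{lower}
\norm F\le C\norm{(I+K)F},\qquad F\in L^2(B_M).
\end{equation}
Let $u=\Delta_\zeta^{-1}F$ and $v=\chi_Ru$, where $R\ge M$. Then $V_\zeta v=KF$, and
\[
P_\zeta v=(I+K)F+2D\chi_R\cdot D_\zeta u+(\Delta\chi_R)u .
\]
By \eqref{free} with weight exponent $-1/4$, the norms of $u$ and $D_\zeta u$ in $L^2(B_{2R})$ are at most $CR^{1/4}\norm F$. Therefore
\[
\norm{P_\zeta v}\le\norm{(I+K)F}+CR^{-3/4}\norm F,\qquad\norm{D_\zeta v}\le CR^{1/4}\norm F .
\]
Lemma \ref{key} now gives
\[
\norm F\le\norm{(I+K)F}+\norm{V_\zeta v}\le CR^{1/2}\norm{(I+K)F}+C\big(R^{-1/4}+R^{3/4}\kappa\big)\norm F .
\]
Fix $R$ so that $CR^{-1/4}\le1/4$, and then take $\abs\zeta$ so large that $CR^{3/4}\kappa\le1/4$. This proves \eqref{lower}. By the Fredholm alternative, $I+K$ is invertible, with a uniformly bounded inverse.

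By Proposition \ref{su}, a function $u\in H^1_\delta$ solves $P_\zeta u=f$ if and only if
\begin{equation}\label{fredholm}
u=\Delta_\zeta^{-1}(f+F),\qquad F\in L^2(B_M),\qquad(I+K)F=-V_\zeta\Delta_\zeta^{-1}f ;
\end{equation}
here $F=-V_\zeta u$. So there is exactly one solution. By \eqref{free} and \eqref{lower} we have $\norm F\le C\norm f_{L^2_{\delta+1}}$, and another use of \eqref{free} gives the bounds for $u$.
\end{proof}

\section{The boundary integral equation}

If $W\in C_c$ and $q,D\cdot W\in L_c^\infty$, then
\[
H_{W,q}=\Delta+V,\qquad V=2W\cdot D+Q,\qquad Q=W^2+D\cdot W+q\in L^\infty_c .
\]
From now on $P_\zeta$ denotes $e^{-i\zeta\cdot x}H_{W,q}e^{i\zeta\cdot x}=\Delta_\zeta+2W\cdot D_\zeta+Q$. We use Theorem \ref{estimates} with $Q$ in place of $q$ and with $\delta=-1/2$, and we always take $\abs\zeta$ large. Solving $P_\zeta(a_\zeta-1)=-P_\zeta1$, we find a unique \emph{CGO solution}
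\[
u_\zeta=e^{i\zeta\cdot x}a_\zeta,\qquad a_\zeta-1\in H^1_{-1/2},
\]
of $H_{W,q}u_\zeta=0$ in $\R^n$. It belongs to $H^2_{\mathrm{loc}}$. The function $G_\zeta=e^{i\zeta\cdot x}g_\zeta$ is a fundamental solution of $\Delta$, and $G_\zeta*F=e^{i\zeta\cdot x}\Delta_\zeta^{-1}(e^{-i\zeta\cdot x}F)$ for $F\in L^2_c$. Hence
\begin{equation}\label{ls}
u_\zeta=e^{i\zeta\cdot x}-G_\zeta*Vu_\zeta .
\end{equation}

Now assume the hypotheses of Theorem \ref{main}. The coefficients of $V$ vanish almost everywhere outside $\Omega$, and we extend $Vu_f$ by zero.

\begin{lemma}\label{identity}
If $h$ is harmonic near $\overline\Omega$, then
\[
\br{(\Lambda_{W,q}-\Lambda_{0,0})f,h}=\int_\Omega(Vu_f)h\,dx .
\]
\end{lemma}

\begin{proof}
Since $h$ is harmonic, $\br{\Lambda_{0,0}f,h}=\int_\Omega\nabla u_f\cdot\nabla h\,dx$. Subtract this from \eqref{dn} and write $hDu_f-u_fDh=2hDu_f-D(u_fh)$. It remains to note that
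\[
-\int_\Omega W\cdot D(u_fh)\,dx=\int_\Omega(D\cdot W)u_fh\,dx,
\]
which follows by extending $u_fh$ to a function in $H^1(\R^n)$ and integrating by parts in $\R^n$.
\end{proof}

For $f\in H^{1/2}(\partial\Omega)$ and $x\notin\overline\Omega$, the data determine
\[
E_\zeta f(x)=\br{(\Lambda_{W,q}-\Lambda_{0,0})f,G_\zeta(x-\cdot)} .
\]
By Lemma \ref{identity}, $E_\zeta f$ is the restriction of $G_\zeta*Vu_f\in H^2_{\mathrm{loc}}(\R^n)$. Its exterior trace $\Gamma_\zeta f$ on $\partial\Omega$ is therefore well defined and known, and
\begin{equation}\label{gamma}
\Gamma_\zeta f=(G_\zeta*Vu_f)|_{\partial\Omega}.
\end{equation}
This is the form of the boundary operator in \cite{Na96}. Defining it by an exterior trace, as in \cite{CGR}, makes jump relations unnecessary.

\begin{prop}\label{boundary}
For large $\abs\zeta$, the operator $I+\Gamma_\zeta$ is invertible on $H^{1/2}(\partial\Omega)$. The solution of
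\begin{equation}\label{bie}
(I+\Gamma_\zeta)f_\zeta=e^{i\zeta\cdot x}|_{\partial\Omega}
\end{equation}
is $f_\zeta=u_\zeta|_{\partial\Omega}$, and $u_\zeta=e^{i\zeta\cdot x}-E_\zeta f_\zeta$ outside $\overline\Omega$.
\end{prop}

\begin{proof}
By \eqref{gamma}, $\Gamma_\zeta$ factors through the embedding $H^2(\Omega)\subset H^1(\Omega)$, so it is compact. Suppose that $f+\Gamma_\zeta f=0$, and let $u=-G_\zeta*Vu_f$. Then $u-u_f$ is harmonic in $\Omega$ with zero trace, so $u=u_f$ in $\Omega$. It follows that $\Delta u=-Vu$ in $\R^n$. Since $e^{-i\zeta\cdot x}u\in H^1_{-1/2}$, Theorem \ref{estimates} gives $u=0$, and so $f=0$. Thus $I+\Gamma_\zeta$ is invertible. The other assertions follow from \eqref{ls}, because $u_\zeta=u_f$ in $\Omega$ when $f=u_\zeta|_{\partial\Omega}$.
\end{proof}

\section{Reconstruction of the magnetic field}

Let $\gamma_1,\gamma_2\in\R^n$ be orthonormal, and put $\mu=\gamma_1+i\gamma_2$. Since $\mu^2=0$, this vector is admissible. Write $\phi=\phi_{\mu,W}$. The two lemmas below hold for any $W\in C_c(B_M;\C^n)$ with $D\cdot W\in L^\infty$ and any $q\in L^\infty_c$. The first uses the approximate amplitude of \cite{Sa}, but with a cutoff and a smoothing that do not depend on $\zeta$.

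\begin{lemma}\label{asymptotics}
Suppose that $\zeta=\zeta(\tau)$ satisfies $\zeta^2=0$ and $\zeta/\tau\to\mu$ as $\tau\to\infty$. Then $a_\zeta\to e^{i\phi}$ and $\tau^{-1}Da_\zeta\to0$ in $L^2(B_M)$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$ and $R\ge2M$, and choose $W^\sharp\in C_c^\infty(B_M;\C^n)$ with $\norm{W-W^\sharp}_{L^\infty}\le\varepsilon$. Put $\phi^\sharp=\phi_{\mu,W^\sharp}$ and $b=\exp(i\chi_R\phi^\sharp)$. Then $b-1\in C_c^\infty$, and as $\tau\to\infty$,
\[
\tau^{-1}P_\zeta b\to2\mu\cdot(D+W)b=2b\big(\mu\cdot(W-W^\sharp)+\phi^\sharp\,\mu\cdot\nabla\chi_R\big)\quad\text{in }L^2_{1/2}.
\]
By Lemma \ref{cauchy}, the limit has norm at most $C(\varepsilon+R^{-1/2})$ in $L^2_{1/2}$. Since $a_\zeta-b\in H^1_{-1/2}$ and $P_\zeta(a_\zeta-b)=-P_\zeta b$, Theorem \ref{estimates} gives
\[
\limsup_{\tau\to\infty}\Big(\norm{a_\zeta-b}_{L^2(B_M)}+\tau^{-1}\norm{Da_\zeta}_{L^2(B_M)}\Big)\le C(\varepsilon+R^{-1/2}).
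\]
Lemma \ref{cauchy} applied to $W-W^\sharp$ shows that $\abs{b-e^{i\phi}}\le C\varepsilon$ on $B_M$. Let $\varepsilon\to0$ and $R\to\infty$.
\end{proof}

The second lemma is an identity of Eskin and Ralston \cite{ER}.

\begin{lemma}\label{er}
If $\xi\in\R^n$ and $\mu\cdot\xi=0$, then $\int e^{-ix\cdot\xi}e^{i\phi}\,\mu\cdot W\,dx=\mu\cdot\hat W(\xi)$.
\end{lemma}

\begin{proof}
Both sides are continuous in $W$ under uniform convergence, so we may take $W$ smooth. The function $h=e^{i\phi}-1-i\phi$ satisfies $\abs h\le C\abs\phi^2$ and $\mu\cdot Dh=-(e^{i\phi}-1)\mu\cdot W$. Integrating against $\chi_Re^{-ix\cdot\xi}$ with $R\ge2M$, we get
\[
\int e^{-ix\cdot\xi}(e^{i\phi}-1)\,\mu\cdot W\,dx=\int e^{-ix\cdot\xi}h\,\mu\cdot D\chi_R\,dx .
\]
The right side is $O(1/R)$ by Lemma \ref{cauchy}, so the left side is zero.
\end{proof}

Given $\xi\ne0$, choose $\gamma_1,\gamma_2$ orthogonal to $\xi$, which is possible since $n\ge3$. For large $\tau$ set
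\begin{equation}\label{zetas}
\zeta=-\frac\xi2+\Big(\tau^2-\frac{\abs\xi^2}4\Big)^{1/2}\gamma_1+i\tau\gamma_2,\qquad\zeta'=-\xi-\zeta .
\end{equation}
Then $\zeta^2=\zeta'^2=0$, $\zeta/\tau\to\mu$ and $\zeta'/\tau\to-\mu$. Lemma \ref{identity} and Proposition \ref{boundary} give
\[
\br{(\Lambda_{W,q}-\Lambda_{0,0})f_\zeta,e^{i\zeta'\cdot x}}=\int e^{-ix\cdot\xi}\big(2(\zeta\cdot W)a_\zeta+2W\cdot Da_\zeta+Qa_\zeta\big)\,dx .
\]
By Lemmas \ref{asymptotics} and \ref{er},
\begin{equation}\label{field}
\mu\cdot\hat W(\xi)=\lim_{\tau\to\infty}\frac1{2\tau}\br{(\Lambda_{W,q}-\Lambda_{0,0})f_\zeta,e^{i\zeta'\cdot x}} .
\end{equation}
Averaging the formulas for $\mu$ and $\bar\mu$, we obtain $\gamma_1\cdot\hat W(\xi)$ for every unit vector $\gamma_1\perp\xi$. In particular we know $(\xi_je_k-\xi_ke_j)\cdot\hat W(\xi)$, where $e_j$ are the coordinate vectors. This is the Fourier transform of $D_jW_k-D_kW_j$, so $\curl W$ has been reconstructed.

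\section{Reconstruction of the electric potential}

We compare $u_\zeta$ with the CGO solution of $H_{-W,0}$ on a large sphere. To compute the latter, we need a known potential that differs from $W$ by the gradient of a compactly supported function. We start from the Coulomb gauge, which was used for the uniqueness problem in \cite{Pa}.

\begin{lemma}\label{gaugelemma}
From $\Lambda_{W,q}$ one can compute a field $\tilde W\in C_c(\R^n;\C^n)$ with $D\cdot\tilde W\in L^\infty$, such that $\tilde W=W+\nabla\rho$ for some $\rho\in C^1_c(B_{2M})$.
\end{lemma}

\begin{proof}
Let $p$ be the Newtonian potential solving $\Delta p=\dv W$. As $\dv W\in L^\infty_c$, the function $p$ is $C^1$, is harmonic off the support of $W$, and tends to $0$ at infinity. The field $A=W+\nabla p$ is continuous and divergence free, and
\[
\hat A(\xi)=\hat W(\xi)-\abs\xi^{-2}\big(\xi\cdot\hat W(\xi)\big)\xi .
\]
This is the component of $\hat W(\xi)$ orthogonal to $\xi$, so $A$ is known from \eqref{field}. For $\abs x\ge M$ we have $\nabla p=A$, and hence $p(x)=-\int_1^\infty x\cdot A(tx)\,dt$. Thus the smooth function $(1-\chi_M)p$ is also known. We take
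\begin{equation}\label{gauge}
\tilde W=A-\nabla\big((1-\chi_M)p\big)=W+\nabla\rho,\qquad\rho=\chi_Mp .
\end{equation}
The first expression shows that $\tilde W$ is known and has smooth divergence. The second shows that it is continuous and compactly supported.
\end{proof}

Let $\zeta$ and $\zeta'$ be as in \eqref{zetas}. Let $v$ and $\tilde v$ be the CGO solutions with parameter $\zeta'$ for $H_{-W,0}$ and $H_{-\tilde W,0}$, respectively. Their construction in Section 4 involves no condition on Dirichlet eigenvalues. Since $\tilde W$ is known, $\tilde v$ can be computed from the Fredholm equation \eqref{fredholm}.

The identity $(D-\tilde W)e^{i\rho}=e^{i\rho}(D-W)$ shows that $e^{i\rho}v$ is a CGO solution for $H_{-\tilde W,0}$. By uniqueness it equals $\tilde v$. Therefore $v=\tilde v$ outside $B_{2M}$.

Now integrate
\[
0=vH_{W,q}u_\zeta-u_\zeta H_{-W,0}v=v\Delta u_\zeta-u_\zeta\Delta v+2D\cdot(Wu_\zeta v)+qu_\zeta v
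\]
over $B_{3M}$. The divergence term contributes nothing, because $W$ is supported in $B_M$. With $\nu$ the outer normal, Green's formula gives
\[
\int qu_\zeta v\,dx=\int_{\partial B_{3M}}(\tilde v\,\partial_\nu u_\zeta-u_\zeta\,\partial_\nu\tilde v)\,dS .
\]
The right side is known, since Proposition \ref{boundary} gives $u_\zeta$ outside $\overline\Omega$.

The substitution $y\mapsto-y$ in \eqref{phi} shows that $\phi_{-\mu,-W}=-\phi_{\mu,W}$. By Lemma \ref{asymptotics}, the amplitudes of $u_\zeta$ and $v$ therefore converge in $L^2(B_M)$ to $e^{i\phi}$ and $e^{-i\phi}$. Since $\zeta+\zeta'=-\xi$, it follows that $u_\zeta v\to e^{-ix\cdot\xi}$ in $L^1(B_M)$. Hence
\begin{equation}\label{electric}
\hat q(\xi)=\lim_{\tau\to\infty}\int_{\partial B_{3M}}(\tilde v\,\partial_\nu u_\zeta-u_\zeta\,\partial_\nu\tilde v)\,dS .
\end{equation}
Fourier inversion gives $q$, and Theorem \ref{main} is proved. \qed

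\end{document}
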